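\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\mathrm{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bn}{\overline{n}}
\newcommand{\br}{\overline{r}}
\newcommand{\bI}{\overline{I}}
\newcommand{\bmm}{\overline{m}}
\newcommand{\nini}{n_{\mathrm{ini}}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1 step.}}

\title{Inhibitory time-elapsed model, convergence without non-degeneracy
and a sharp condition for exponential decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

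\begin{document}
\maketitle

\begin{abstract}
The time-elapsed model describes an assembly of neurons by an age structured
equation whose discharge rate depends on the total activity. For inhibitory
connections without delay, Perthame, Rieutord and Salort proved convergence to
the steady state when the rate is bounded below by a positive constant, or is
strictly decreasing in the activity at some age.

We show that no such condition is needed. The rate may vanish on arbitrary sets
of ages, be unbounded, and have no Lipschitz regularity. If there is a steady
state of mass one, it attracts every solution. If there is none, the activity
still converges, and an explicit fraction of the neurons escapes to infinite age.

We also prove exponential convergence in the presence of a refractory period.
For bounded rates, we give a necessary and sufficient condition for uniform
exponential convergence. The exponents do not depend on the strength of the
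inhibition.
\end{abstract}

\noindent{\makebox[1in]\hrulefill}

\section{Introduction}

\paragraph{The time-elapsed equation.}
This paper is about the long term behaviour of the equation
\begin{equation}\label{eq:E}
\left\{
\begin{aligned}
&\partial_t n(t,x)+\partial_x n(t,x)+r(x,I(t))\,n(t,x)=0,\qquad t,\,x\ge0,\\
&n(t,0)=I(t)=\int_0^\infty r(x,I(t))\,n(t,x)\,dx,\\
&n(0,\cdot)=\nini .
\end{aligned}
\right.
\end{equation}
Here $n(t,\cdot)$ is the distribution of the time $x$ since the last spike,
$I(t)$ is the activity of the network, and $r\ge0$ is the discharge rate, a Borel
function on $[0,\infty)^2$. The connections are inhibitory, that is,
\begin{equation}\label{as:inhib}
I\mapsto r(x,I)\ \text{ is non-increasing for every $x$},\qquad
r(\cdot,0)\in L^\infty_{\loc}([0,\infty)).
\end{equation}
The only regularity we ask for is that
\begin{equation}\label{as:cont}
I\mapsto R(x,I):=\int_0^x r(y,I)\,dy\quad\text{is continuous for every $x$}.
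\end{equation}
This allows for the rates $\one_{x\ge\sigma(I)}$ with $\sigma$ continuous and
non-decreasing. Some continuity is needed for solutions to exist, as the example
$r=\one_{I<1/2}$ shows. With $\|\cdot\|_1$ the norm of $L^1(0,\infty)$, the
initial data satisfies
\begin{equation}\label{as:init}
\nini\ge0,\qquad \|\nini\|_1=1 .
\end{equation}
Under these three assumptions, Eq.~\eqref{eq:E} has a unique global solution
(see the Appendix). To describe its limit, we set for $J\ge0$
\[
\bn_J(x)=Je^{-R(x,J)},\qquad m(J)=\|\bn_J\|_1\in[0,\infty],
\]
and
\[
\bI=\sup\{J\ge0:\ m(J)\le1\},\qquad \bn=\bn_{\bI},\qquad
\br=r(\cdot,\bI),\qquad \bmm=m(\bI)\le1 .
\]
A steady state of mass one exists exactly when $\bmm=1$, and it is then $\bn$.

\paragraph{Main results.}
Our first theorem determines the limit of every solution.

\begin{theorem}[Long term convergence for all inhibitory rates]\label{th:A}
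Assume \eqref{as:inhib}, \eqref{as:cont} and \eqref{as:init}. Then, as
$t\to\infty$,
\[
\int_t^{t+1}|I(s)-\bI|\,ds\to0,\qquad n(t)\to\bn\ \text{ in }L^1_{\loc}([0,\infty)),
\qquad \|n(t)-\bn\|_1\to1-\bmm .
\]
In particular, if \eqref{eq:E} has a steady state of mass one, every solution
converges to it in $L^1(0,\infty)$. If $r$ is bounded, we also have $I(t)\to\bI$.
\end{theorem}

The second theorem concerns the estimate
\begin{equation}\label{eq:exp}
\|n(t)-\bn\|_1\le Ce^{-\lambda t}\|\nini-\bn\|_1
\qquad\text{for all $t\ge0$ and all $\nini$ satisfying \eqref{as:init}}.
\end{equation}

\begin{theorem}[Exponential convergence]\label{th:B}
Assume \eqref{as:inhib}, \eqref{as:cont} and $\bmm=1$.
\\
(i) If $\br(x)\ge r_0>0$ for $x\ge x_0$, then \eqref{eq:exp} holds with $C=2$ and
an explicit $\lambda>0$ which depends only on $r_0$, $x_0$ and $R(4x_0,\bI)$.
\\
(ii) If $r\le r_M$, then \eqref{eq:exp} holds for some $C,\lambda>0$ if and only
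if there is $L>0$ such that
\begin{equation}\label{as:window}
\int_x^{x+L}\br(y)\,dy\ge1\qquad\text{for all } x\ge0 .
\end{equation}
In that case one can take $C=2$ and $\lambda$ depending only on $r_M$ and $L$.
\end{theorem}

The lower bounds are required at the single value $I=\bI$, and the constants do
not involve $\partial_Ir$, which need not exist. Part (i) applies to every rate
which is non-decreasing with age, bounded or not. When \eqref{as:window} fails,
the decay can be algebraic, and we find its exact order for $\br(x)\approx\alpha/x$.

\paragraph{Motivations, earlier results on desynchronisation.}
The mathematical study of \eqref{eq:E} goes back to Pakdaman, Perthame and Salort
\cite{PPS1,PPS2}. Exponential relaxation was obtained in regimes which are
perturbations of a linear equation, by entropy methods in those papers, by
spectral methods in \cite{MQW}, and by Doeblin's method in \cite{CY}. Torres,
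C\'aceres, Perthame and Salort \cite{TCPS} state the conjecture that solutions
converge for a general inhibitory rate, and prove it for
$r=\varphi(I)\one_{x>\sigma}$.

The closest work is that of Perthame, Rieutord and Salort \cite{PRS}, who
discovered that the inhibitory equation is non-expansive in $L^1$. Their rates
are bounded and uniformly Lipschitz in $I$. They prove \eqref{eq:exp} when
$r\ge r_0>0$ everywhere, which excludes a refractory period. They also prove
convergence, with no rate, when $\int_0^\infty e^{-R(x,r_M)}dx<\infty$ and
$r(x_*,\cdot)$ is strictly decreasing for some $x_*$ interior to the support of
$\br$ \cite[Theorems 1.1 and 2.4]{PRS}. Theorem~\ref{th:A} removes all these
restrictions and establishes the conjecture of \cite{TCPS} for inhibitory
networks. With a refractory period, C\'aceres, Ca\~nizo and Torres \cite{CCT}
expect exponential convergence in the strongly inhibitory regime, and
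Theorem~\ref{th:B} confirms it. For a different equation, the noisy
integrate-and-fire model, relaxation with an exponent independent of the
inhibition was recently obtained by Bhattacharya \cite{Bh}, by another method.

Our starting point is the dissipation formula of \cite{PRS}. We apply it to all
the profiles $\bn_J$, whatever their mass, and integrate in $J$. The idea of
using a family of steady states in this way comes from scalar conservation laws
\cite{Kr,AP}. Here it gives a bound on the oscillations of $I$, which is a
nonlinear counterpart of the relative entropy dissipation of \cite{MMP}. The
proofs of exponential decay are in the spirit of Doeblin's method \cite{CY}. The
one for part (ii) also uses the Fourier argument behind the local limit theorem
\cite{Pe}.

\paragraph{Organisation of the paper.}
Section~\ref{sec:cv} contains the dissipation estimates and the proof of
Theorem~\ref{th:A}. In Section~\ref{sec:rates} we prove Theorem~\ref{th:B} and
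treat the algebraic case. Well-posedness and a lemma on convolutions are proved
in the Appendix. Assumptions \eqref{as:inhib} and \eqref{as:cont} are in force
throughout.

\section{The time-elapsed model with a general inhibitory rate}\label{sec:cv}

Given $0\le I\in L^1_{\loc}([0,\infty))$ and $\nini\ge0$, the method of
characteristics defines
\begin{equation}\label{eq:char}
n(t,x)=
\begin{cases}
\nini(x-t)\exp\big(-\int_0^t r(x-t+s,I(s))\,ds\big),& x>t,\\[3pt]
I(t-x)\exp\big(-\int_0^x r(y,I(t-x+y))\,dy\big),& x<t .
\end{cases}
\end{equation}
We call $(n,I)$ a \emph{solution} if $\nini\in L^1$ and
$I(t)=\int r(x,I(t))n(t,x)dx$ for a.e.\ $t$. Integration along the
characteristics shows that this identity is equivalent to the conservation of
$\|n(t)\|_1$. We call $(n,I)$ a \emph{supersolution} if $\nini\in L^1_{\loc}$ and
$I(t)\ge\int r(x,I(t))n(t,x)dx$. We write $\D=\partial_t+\partial_x$. All the
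functions to which we apply $\D$ are absolutely continuous on almost every
characteristic. Finally, $a_\pm=\max(\pm a,0)$.

\subsection{Non-expansion property and its dissipation}

Let $(n_1,I_1)$ be a solution and $(n_2,I_2)$ a supersolution. We set
$r_i=r(x,I_i(t))$ and
\begin{equation}\label{def:F}
u=n_1-n_2,\qquad j=I_1-I_2,\qquad F=r_1n_1-r_2n_2=r_2u+(r_1-r_2)n_1 .
\end{equation}
The dissipation is defined by
\begin{equation}\label{def:g}
g(t,x)=\begin{cases}F\,\one_{u>0}&\text{if } j(t)\le0,\\
-F\,\one_{u\le0}&\text{if } j(t)>0,\end{cases}
\qquad G(t)=\int_0^\infty g(t,x)\,dx .
\end{equation}
Part (b) below is a one-sided form of \cite[Prop.~2.1]{PRS}.

\begin{prop}[Dissipation]\label{prop:diss}
The following properties hold.
\\
(a) $g\ge r_2u_+$ when $j\le0$, and $g\ge r_2u_-$ when $j>0$.
\\
(b) $\|u_+(t)\|_1+\int_s^tG\le\|u_+(s)\|_1$ for $s\le t$. If $n_2$ is a solution,
this is an equality, and it also holds for $u_-$.
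\\
(c) $\D u_\pm\ge-r_2u_\pm-g$.
\\
(d) $\int_t^{t+\ell}j_+\le e^{R(\ell,0)}\|u_+(t)\|_1$ for all $t,\ell\ge0$.
\end{prop}

\begin{proof}
By \eqref{as:inhib}, we have $F\ge r_2u$ when $j\le0$ and $F\le r_2u$ when $j>0$.
This gives (a). Since $\D u=-F$, the chain rule gives
\begin{equation}\label{eq:kato}
\D u_+=-F\,\one_{u>0},\qquad \D u_-=F\,\one_{u\le0},\qquad u_\pm(t,0)=j_\pm(t).
\end{equation}
When $j\le0$ we thus have $\D u_+=-g$ and $\D u_-\ge-r_2u_-$. When $j>0$ we have
$\D u_+\ge-r_2u_+$ and $\D u_-=-g$. This proves (c).

Because $\|F(t)\|_1\le I_1(t)+I_2(t)$, we may integrate \eqref{eq:kato} and find
\[
\frac{d}{dt}\|u_+\|_1=j_+-\int_0^\infty F\,\one_{u>0}\,dx .
\]
If $j\le0$, the right-hand side is $-G$. If $j>0$, we use $j\le\int F\,dx$ to
bound it by $\int F\one_{u\le0}\,dx=-G$. When $n_2$ is a solution,
$j=\int F\,dx$ and $\|u_+\|_1-\|u_-\|_1$ is constant. This proves (b).

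Finally, (c) gives
$u_+(s+x,x)\ge e^{-R(x,0)}j_+(s)-\int_0^xg(s+y,y)\,dy$. We take $x=t+\ell-s$,
integrate over $s\in(t,t+\ell)$ and use (b) to obtain (d).
\end{proof}

When $r\le r_M$ and $n_2$ is a solution, the identity $j=\int F\,dx$ also gives
\begin{equation}\label{eq:lip}
|j|+\int_0^\infty|r_1-r_2|\,n_1\,dx=\Big|\int_0^\infty r_2u\,dx\Big|\le r_M\|u\|_1 .
\end{equation}

\subsection{Stationary states}

For each $x$, the map $J\mapsto\bn_J(x)$ is continuous and strictly increasing,
and $\bn_J(x)\ge Je^{-R(x,0)}$. Therefore $\bI$ is finite, $\bmm\le1$ by monotone
convergence, $m$ is strictly increasing on $[0,\bI]$, and $m>1$ on
$(\bI,\infty)$. Moreover
\[
\int_0^\infty r(x,J)\,\bn_J(x)\,dx=J\big(1-e^{-R(\infty,J)}\big)\le J .
\]
Hence \emph{every pair $(\bn_J,J)$ is a supersolution}. It is a solution when
$m(J)<\infty$, because then $J=0$ or $R(\infty,J)=\infty$. Conversely, any steady
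state is one of the $\bn_J$.

If $m(J)<\infty$ for some $J>\bI$, then $m$ is continuous on $[0,J]$ and
$\bmm=1$. This is the situation in \cite{PRS}, once $r$ is extended by
$r(x,r_M)$ for $I\ge r_M$. But $\bmm<1$ can occur, even for bounded Lipschitz
rates. For
\[
r(x,I)=\Big(\frac3{1+x}-(I-1)_+\Big)_+ ,
\]
we find $m(J)=J/2$ for $J\le1$ and $m(J)=\infty$ for $J>1$. Thus $\bI=1$, and by
Theorem~\ref{th:A} exactly half of the mass escapes to infinity.

\subsection{Bounds on the oscillations of the activity function}

From now on, $(n,I)$ is a solution with initial data satisfying \eqref{as:init}.
We set $f_J=r(\cdot,J)e^{-R(\cdot,J)}$ and $I^K=\min(I,K)$.

\begin{prop}[Oscillations of the activity]\label{prop:osc}
For every $J>0$, we have
\begin{equation}\label{eq:cross}
\int_0^\infty\!\!\int_0^\infty f_J(x)\Big[(I(s)-J)_+\one_{I(s+x)\le J}
+(J-I(s))_+\one_{I(s+x)>J}\Big]dx\,ds\le2 .
\end{equation}
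If $K>0$ is such that $R(\infty,K)>0$, then for every $\ell>0$
\begin{equation}\label{eq:slow}
\lim_{t\to\infty}\int_{t-\ell}^{t+\ell}\!\int_{t-\ell}^{t+\ell}
|I^K(s)-I^K(s')|^2\,ds\,ds'=0 .
\end{equation}
\end{prop}

\begin{proof}
We use Prop.~\ref{prop:diss} with $n_1=n$ and $n_2=\bn_J$. The dissipation along
the characteristic issued from $(s,0)$ is $\Gamma(s)=\int_0^\infty g(s+y,y)\,dy$,
and (b) gives $\int_0^\infty\Gamma\le\|u_+(0)\|_1\le1$. By (c),
\[
j_\pm(s)e^{-R(x,J)}\le u_\pm(s+x,x)+\int_0^xe^{R(y,J)-R(x,J)}g(s+y,y)\,dy .
\]
If $j(s)>0$, we take the sign $+$, multiply by $r(x,J)$ and integrate over
$\{x:\ j(s+x)\le0\}$. If $j(s)<0$, we take the sign $-$ and integrate over
$\{x:\ j(s+x)>0\}$. In both cases the first term on the right contributes at most
$\Gamma(s)$, by (a). So does the second, because
$\int_y^\infty r(x,J)e^{R(y,J)-R(x,J)}dx\le1$. Integrating in $s$ gives
\eqref{eq:cross}.

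Next, we integrate \eqref{eq:cross} over $J\in(0,K)$. There we have
$f_J\ge r(\cdot,K)e^{-R(\cdot,0)}$, and the integral in $J$ of the bracket is at
least $\frac12|I^K(s+x)-I^K(s)|^2$. Therefore
\[
\int_0^\infty r(x,K)e^{-R(x,0)}\,\omega(x)^2\,dx\le4K,\qquad
\omega(x):=\|I^K(\cdot+x)-I^K\|_{L^2(0,\infty)} .
\]
Since $R(\infty,K)>0$, the function $\omega$ is bounded on a bounded set $S$ of
positive measure. The triangle inequality gives, for $0\le x\le y$,
\[
\omega(y-x)\le\omega(x)+\omega(y)+K\sqrt x,\qquad
\omega(x+y)\le\omega(x)+\omega(y).
\]
By Steinhaus' theorem, $S-S$ contains a neighbourhood of $0$. Thus $\omega$ is
bounded near $0$, and then on every bounded interval. Consequently
$\int_0^\infty\int_0^{2\ell}|I^K(s+h)-I^K(s)|^2dh\,ds<\infty$, and
\eqref{eq:slow} follows.
\end{proof}

\subsection{Convergence towards the stationary state}

\begin{proof}[Proof of Theorem~\ref{th:A}]
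If $r(\cdot,0)=0$ a.e., then $I=\bI=0$, $n(t)$ is a translate of $\nini$, and the
result is clear. Otherwise $R(\infty,\bI)>0$, since either $\bI=0$ or
$R(\infty,\bI)=\infty$. By \eqref{as:cont}, we can then fix $K>\bI$ with
$R(\infty,K)>0$. We shall use the following consequence of monotonicity:
\begin{equation}\label{eq:L1cont}
\int_0^\ell|r(y,a)-r(y,b)|\,dy=|R(\ell,a)-R(\ell,b)|\le R(\ell,0).
\end{equation}

\step{First} We show that every sequence $t_k\to\infty$ has a subsequence such
that, for some constant $c\in[0,\bI]$,
\begin{equation}\label{eq:limc}
I(t_k+\cdot)\to c\ \text{ in }L^1_{\loc}(\R),\qquad
n(t_k)\to\bn_c\ \text{ in }L^1_{\loc}([0,\infty)).
\end{equation}
By \eqref{eq:slow}, we can extract a subsequence along which
$I^K(t_k+\cdot)$ converges in $L^2_{\loc}(\R)$ to a constant $c\in[0,K]$. Set
$R_k(x)=\int_0^xr(y,I^K(t_k-x+y))\,dy$. By \eqref{eq:L1cont} and \eqref{as:cont},
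\[
\int_0^\ell|R_k(x)-R(x,c)|\,dx\le
\int_{-\ell}^0|R(\ell,I^K(t_k+s))-R(\ell,c)|\,ds\longrightarrow0 .
\]
For $x<t_k$, formula \eqref{eq:char} gives $n(t_k,x)\ge I^K(t_k-x)e^{-R_k(x)}$,
and the right-hand side tends to $\bn_c$ in $L^1_{\loc}$. Hence $m(c)\le1$, that
is, $c\le\bI<K$.

It follows that $I(t_k+\cdot)\to c$ locally in measure. Moreover,
Prop.~\ref{prop:diss}(b),(d) gives
\[
\sup_{t\ge0}\int_t^{t+\ell}(I-J)_+\le e^{R(\ell,0)}\|(\nini-\bn_J)_+\|_1
\longrightarrow0\qquad\text{as } J\to\infty .
\]
So the functions $I(t_k+\cdot)$ are locally equi-integrable, and they converge in
$L^1_{\loc}$. Repeating the computation above with $I$ in place of $I^K$, we
obtain \eqref{eq:limc}.

\step{Second} We show that $c$ does not depend on the sequence. This is obvious
if $\bI=0$, so we assume $\bI>0$. Then $\bn$ is a solution, and we use
Prop.~\ref{prop:diss} with $u=n-\bn$ and $j=I-\bI$. The function $\|u_-(t)\|_1$ is
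non-increasing. Since $u_-\le\bn\in L^1$, \eqref{eq:limc} identifies its limit:
\begin{equation}\label{eq:limneg}
\lim_{t\to\infty}\|u_-(t)\|_1=\|\bn-\bn_c\|_1=\bmm-m(c).
\end{equation}
This determines $c$. Hence \eqref{eq:limc} holds as $t\to\infty$, without
extraction.

\step{Third} We show that $c=\bI$. Suppose that $c<\bI$, and let
$E=\{t:\ j(t)>0\}$. Choose $\ell$ with $R(\ell,\bI)>0$. For $t\in E$ we have
$G(t)\ge\int_0^\ell\br\,u_-(t)\,dx$, and this integral tends to
$\int_0^\ell\br(\bn-\bn_c)\,dx>0$. As $G$ is integrable, $E$ has finite measure.
Since $f_{\bI}$ is a probability density, it follows that
$\int f_{\bI}(x)\one_{s+x\notin E}\,dx\to1$ as $s\to\infty$. Then
\eqref{eq:cross} with $J=\bI$ gives $\int_0^\infty j_+<\infty$.

We have $F\ge\br u$ for $t\notin E$, and $F\ge-\br\,\bn$ for all $t$. Thus, by
\eqref{eq:kato},
\[
\D u_+\le-\one_{t\notin E}\;\br\,u_++\one_{t\in E}\;\br\,\bn .
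\]
Using $\int\br\,\bn=\bI$, we deduce, for $t\ge T$,
\begin{equation}\label{eq:flush}
\|u_+(t)\|_1\le\int_0^\infty u_+(T,z)
\exp\Big(-\int_0^{t-T}\br(z+s)\one_{T+s\notin E}\,ds\Big)dz
+\int_T^\infty\big(j_++\bI\,\one_E\big)\,ds .
\end{equation}
We claim that $\int_0^\infty\br(z+s)\one_{T+s\notin E}\,ds=\infty$ for a.e.\ $z$.
If not, this integral is bounded on a set $Z\subset(0,\ell')$ of positive
measure. Integrating over $Z$, we get
\[
\int_{\ell'}^\infty\br(x)\,\big|\{z\in Z:\ T+x-z\notin E\}\big|\,dx<\infty .
\]
The measure in the integrand tends to $|Z|$ as $x\to\infty$, because
$|E|<\infty$. This contradicts $R(\infty,\bI)=\infty$ and proves the claim.

Letting $t\to\infty$ and then $T\to\infty$ in \eqref{eq:flush}, we find
$\|u_+(t)\|_1\to0$. But $\|u_+\|_1=1-\bmm+\|u_-\|_1\ge\bmm-m(c)>0$, a
contradiction.

\step{Fourth} We now have \eqref{eq:limc} with $c=\bI$. By \eqref{eq:limneg},
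$\|n(t)-\bn\|_1=1-\bmm+2\|u_-(t)\|_1\to1-\bmm$, which is also true when $\bI=0$.
If $r\le r_M$, we compare $n$ with $n(\cdot+h)$. By \eqref{eq:lip} and
Prop.~\ref{prop:diss}(b),
\[
|I(t+h)-I(t)|\le r_M\|n(h)-\nini\|_1 .
\]
Hence $I$ is uniformly continuous, and its convergence in the mean implies
$I(t)\to\bI$.
\end{proof}

\section{Rates of convergence}\label{sec:rates}

In this section $\bmm=1$. We use the notation \eqref{def:F}--\eqref{def:g} with
$n_1=n$ and $n_2=\bn$, we write $r$ for $r(x,I(t))$, and we set
\[
\e(t)=\|u_+(t)\|_1=\|u_-(t)\|_1=\tfrac12\|n(t)-\bn\|_1,\qquad\text{so that}\quad
\e'=-G .
\]
Any decay of $\e$ passes to the activity. Indeed, Prop.~\ref{prop:diss}(d) gives
$\int_t^{t+1}|j|\le2e^{R(1,0)}\e(t)$, and \eqref{eq:lip} gives
$|j(t)|\le2r_M\e(t)$ when $r\le r_M$.

\subsection{Exponential convergence with a refractory period}

\begin{theorem}[Refractory period]\label{th:refr}
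Assume that $\br(x)\ge r_0>0$ for $x\ge x_0$. If $x_0=0$, then \eqref{eq:exp}
holds with $C=1$ and $\lambda=r_0$. If $x_0>0$, it holds with $C=2$ and
\[
\lambda=\frac1{3x_0}\log\Big(1+\frac{r_0x_0}{2+r_0x_0}\,e^{-R(4x_0,\bI)}\Big).
\]
\end{theorem}

The case $x_0=0$ is the estimate of \cite{PRS}, with the lower bound assumed only
at $I=\bI$.

\begin{proof}
Let $b_\pm(t)=\int_{x_0}^\infty u_\pm(t,x)\,dx$. By Prop.~\ref{prop:diss}(a),
$G\ge r_0\min(b_+,b_-)$. For $x_0=0$ this reads $\e'\le-r_0\e$.

For $x_0>0$, we set $q=e^{-R(4x_0,\bI)}$ and $\Delta=\e(0)-\e(3x_0)$. Let
$s,t\in[0,3x_0]$ with $t-s\ge x_0$. A characteristic which is in $(0,x_0)$ at
time $s$ is in $(x_0,4x_0)$ at time $t$. Thus Prop.~\ref{prop:diss}(c) gives
$b_\pm(t)\ge q\big(\e(s)-b_\pm(s)\big)-\Delta$, and therefore
\[
b_\pm(t)+b_\pm(s)\ge q\,\e(3x_0)-\Delta=:2\beta .
\]
Consequently, each of the two sets $\{t\in[0,3x_0]:\ b_\pm(t)<\beta\}$ has
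diameter at most $x_0$. On the rest of $[0,3x_0]$, which has measure at least
$x_0$, we have $G\ge r_0\beta$. Hence $\Delta\ge r_0x_0\beta$, which is
equivalent to $\e(0)\ge e^{3\lambda x_0}\e(3x_0)$. We conclude by iteration,
since $\e$ is non-increasing and $e^{3\lambda x_0}\le2$.
\end{proof}

\subsection{A necessary and sufficient condition for bounded rates}

\begin{theorem}[Criterion for exponential convergence]\label{th:crit}
Assume that $r\le r_M$.
\\
(i) If \eqref{as:window} holds, then \eqref{eq:exp} holds with $C=2$ and
$\lambda=\kappa/L$, where $\kappa>0$ depends only on the product $r_ML$.
\\
(ii) If \eqref{as:window} holds for no $L$, then for every $T>0$
\[
\sup_{\nini\neq\bn}\frac{\|n(T)-\bn\|_1}{\|\nini-\bn\|_1}=1 .
\]
\end{theorem}

The difficulty is that $|I-\bI|$ can be much smaller than $\e$ when the
inhibition is strong. We therefore measure the deviation of the activity in
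another scale,
\[
\theta(t)=\Theta(I(t)),\qquad
\Theta(J)=(\bI-J)_++\int_0^\infty\big(r(y,J)-\br(y)\big)_+\bn(y)\,dy .
\]
The function $\Theta$ is continuous, strictly decreasing on $[0,\bI]$, and zero
on $[\bI,\infty)$.

\begin{lemma}\label{lem:theta}
If $r\le r_M$, then
\begin{equation}\label{eq:theta}
\int_0^\infty\br\,u_-\,dx-G\le\theta\le r_M\,\e,
\qquad
\D u_-\ge-r_Mu_-+(r-\br)_+\bn-g .
\end{equation}
\end{lemma}

\begin{proof}
When $j>0$, we have $\theta=0$, $(r-\br)_+=0$ and $\D u_-=-g$, so the result
follows from Prop.~\ref{prop:diss}(a). When $j\le0$, we write
$F=ru+(r-\br)\bn$ with $r\ge\br$. Then
\[
g=ru_++(r-\br)\bn\,\one_{u>0},\qquad \D u_-=-ru_-+(r-\br)\bn\,\one_{u\le0},
\]
and the identity $j=\int F\,dx$ reads $\theta=\int ru_-\,dx-\int ru_+\,dx$. Both
statements follow.
\end{proof}

We also need the following lemma, which is proved in the Appendix.

\begin{lemma}\label{lem:conv}
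For every $M\ge1$ there are an integer $N$ and a constant $c>0$ with the following
property. If $k_0,\dots,k_{N-1}$ are probability densities supported in $[0,1]$
and bounded by $M$, then $k_0*\dots*k_{N-1}\ge c$ on some interval
$[b-1,b+1]\subset[0,N]$.
\end{lemma}

The idea of the proof of (i) is as follows. If little mass is dissipated, the set
of times where $I<\bI$ spreads until it almost fills an interval of length $L$.
During this interval a fixed fraction of $u_+$ discharges, and is dissipated.

\begin{proof}[Proof of Theorem~\ref{th:crit}(i)]
Replacing $n$, $I$, $r$ by $Ln(Lt,Lx)$, $LI(Lt)$, $Lr(Lx,I/L)$, we may assume that
$L=1$ and $r\le M:=r_ML$. Notice that $M\ge1$. We take $N$ and $c$ from
Lemma~\ref{lem:conv}, and set $\e_0=\e(0)>0$ and $\Delta=\int_0^NG$. It is enough
to find $\eta\in(0,\frac14]$, depending only on $M$, such that
$\Delta\ge\eta\,\e_0$. Indeed we then have $\e(N)\le(1-\eta)\e(0)$, and we
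iterate. We may assume that $\Delta\le e^{-M}\e_0/4$.

\step{First} We derive two integral inequalities. We define
\begin{gather*}
P_\pm(t)=\int_0^\infty\br(x+t)\,u_\pm(0,x)\,dx,\qquad
\gamma(t)=G(t)+M\int_0^te^{-M(t-s)}G(s)\,ds,\\
H(z,J)=(\bI-J)_+\,\br(z)+\int_0^\infty\br(y+z)\big(r(y,J)-\br(y)\big)_+\bn(y)\,dy .
\end{gather*}
The function $H$ is non-increasing in $J$, and $\int_0^N\gamma\le2\Delta$. From
$\br\le M$ and \eqref{as:window} we get, for all $t\ge0$,
\begin{equation}\label{eq:PH}
P_\pm\le M\e_0,\quad\int_t^{t+1}P_\pm\ge\e_0,\qquad
H(z,J)\le M\Theta(J),\quad\int_0^1H(z,J)\,dz\ge\Theta(J).
\end{equation}
We solve the transport inequality in \eqref{eq:theta} along the characteristics,
with $u_-(t,0)=(\bI-I(t))_+$, and integrate against $\br$. Together with the
lower bound on $\theta$, this gives
\begin{equation}\label{eq:minus}
\theta(t)+\gamma(t)\ge e^{-Mt}P_-(t)+\int_0^te^{-Mz}H\big(z,I(t-z)\big)\,dz .
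\end{equation}
In the same way, $\D u_+\ge-Mu_+-g$ and Prop.~\ref{prop:diss}(a) give
\begin{equation}\label{eq:plus}
\gamma(t)\ge e^{-Mt}P_+(t)\qquad\text{whenever } I(t)\le\bI .
\end{equation}

\step{Second} We propagate the level sets of $\theta$. For $0\le i\le N$, let
\[
a=\frac{e^{-M}}{4M},\quad\delta=\frac{ca}{2N}<1,\quad
\theta_i=\frac{e^{-M}\e_0}4\,(\delta e^{-M})^i,\quad
A_i=\{t\in(0,N):\ \theta(t)\ge\theta_i\}.
\]
By \eqref{eq:minus} and \eqref{eq:PH},
$\int_0^1\theta\ge e^{-M}\e_0-2\Delta\ge2\theta_0$. Since $\theta\le M\e_0$, we
deduce that
\begin{equation}\label{eq:A0}
|A_0\cap(0,1)|\ge a .
\end{equation}
In particular $\theta_0\le\Theta(0)$. So there are $J_i\in[0,\bI)$ with
$\Theta(J_i)=\theta_i$, and $I\le J_i$ on $A_i$. Let $k_i$ be the probability
density proportional to $H(\cdot,J_i)\one_{(0,1)}$. By \eqref{eq:PH}, we have
$k_i\le M$ and $H(\cdot,J_i)\ge\theta_ik_i$. Thus \eqref{eq:minus} yields
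\[
\theta+\gamma\ge e^{-M}\theta_i\;k_i*\one_{A_i}\qquad\text{on }(0,N).
\]
Outside $A_{i+1}$ we have $\theta<\delta e^{-M}\theta_i$, and on $A_{i+1}$ we can
use $k_i*\one_{A_i}\le1$. Extending $\gamma$ by $0$ for $t<0$, we obtain
\[
\one_{A_{i+1}}\ge k_i*\one_{A_i}-\delta-\frac{e^M}{\theta_i}\,\gamma
\qquad\text{on }(-\infty,N).
\]
Convolution with $k_i$ preserves inequalities on $(-\infty,N)$ and does not
increase the norm of $L^1(-\infty,N)$. By induction there is $h\ge0$ such that,
on $(0,N)$,
\begin{equation}\label{eq:AN}
\one_{A_N}\ge k_0*\dots*k_{N-1}*\one_{A_0}-N\delta-h,\qquad
\int_0^Nh\le\frac{2Ne^M\Delta}{\theta_N}.
\end{equation}

\step{Third} We conclude. Let $b$ be given by Lemma~\ref{lem:conv}. By
\eqref{eq:A0}, the convolution in \eqref{eq:AN} is at least $ca=2N\delta$ on
$(b,b+1)$. Hence $h\ge N\delta$ on $W=(b,b+1)\setminus A_N$, and
\[
|W|\le\frac{2e^M\Delta}{\delta\theta_N}=C_1\frac\Delta{\e_0},
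\]
where $C_1$ depends only on $M$. On $A_N$ we have $I<\bI$. Integrating
\eqref{eq:plus} over $(b,b+1)\setminus W$ and using \eqref{eq:PH}, we find
\[
2\Delta\ge e^{-MN}\big(\e_0-M\e_0|W|\big)\ge e^{-MN}\big(\e_0-MC_1\Delta\big).
\]
Thus $\eta=\min\big(e^{-M}/4,\,(2e^{MN}+MC_1)^{-1}\big)$ has the required
property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:crit}(ii)]
The supremum is at most $1$ by Prop.~\ref{prop:diss}(b). Fix an integer $p$. By
assumption, there is an interval of length $2p(T+1)$ on which the integral of
$\br$ is less than $1$. Cutting it into $2p$ equal parts, we find $p$ disjoint
intervals $Z_1,\dots,Z_p$ of length $T+1$ with $\int_{Z_i}\br\le1/p$.

For $\eta>0$ small, we define $J_\eta<\bI$ by $\Theta(J_\eta)=r_M\eta$ and set
$r_\eta=r(\cdot,J_\eta)$. As $J_\eta\to\bI$ when $\eta\to0$, we can choose $\eta$
such that $\int_{Z_i}r_\eta\le2/p$ for all $i$. The non-negative function
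$\rho=\eta\,\bn+(r_\eta-\br)\bn$ has integral at most $(1+r_M)\eta$. Hence one of
the intervals, say $Z=(z,z+T+1)$, satisfies $\int_Z\rho\le(1+r_M)\eta/p$. We take
\[
\nini=(1-\eta)\,\bn+\eta\,\one_{(z,z+1)},\qquad\text{so that}\quad 0<\e(0)\le\eta .
\]
By \eqref{eq:theta} we have $\theta\le r_M\eta$, and so $I(t)\ge J_\eta$ and
$r\le r_\eta$ for all times. In particular
$\D u=-ru-(r-\br)\bn\ge-ru-(r_\eta-\br)\bn$. For $x\in(z,z+1)$, this gives
\[
u(T,x+T)\ge\eta\,e^{-2/p}-\eta\,\bn(x)-\int_Z(r_\eta-\br)\bn\,dy .
\]
Integrating in $x$, we obtain $\e(T)\ge\big(e^{-2/p}-(1+r_M)/p\big)\eta$. It
remains to let $p\to\infty$.
\end{proof}

Theorem~\ref{th:B} follows from Theorems~\ref{th:refr} and \ref{th:crit}.

\subsection{Example of algebraic decay}

When $\bn$ has a heavy tail, the time needed to fill it limits the speed of
convergence. In the following case, this is the only limitation, however strong
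the inhibition.

\begin{prop}[Algebraic decay]\label{prop:alg}
Assume that $r$ is bounded, that $\br(x)=\alpha/x+O(x^{-2})$ as $x\to\infty$ with
$\alpha>1$, and that $\nini$ is supported in $[0,X]$. Then there are constants
$c,C>0$ such that
\[
c\,t^{1-\alpha}\le\|n(t)-\bn\|_1\le C\,t^{1-\alpha}\qquad\text{for } t\ge1 .
\]
\end{prop}

\begin{proof}
We have $n(t,x)=0$ for $x>X+t$, and $\tau(t):=\int_{X+t}^\infty\bn$ is comparable
to $t^{1-\alpha}$. This gives the lower bound.

For the upper bound, we write $\D u+\br u=S$, where $S=(\br-r)n$ has the sign of
$j$. Then $u=v^+-v^-$, where $v^\pm\ge0$ solve
\[
\D v^\pm+\br\,v^\pm=S_\pm,\qquad v^\pm(t,0)=j_\pm(t),\qquad v^\pm(0)=u_\pm(0).
\]
Set $p^\pm=\int\br\,v^\pm dx$. From $p^+-p^-=j+\int S\,dx$ we deduce
$j_\pm+\int S_\pm\,dx=(p^+-p^-)_\pm$. Hence $v^+$ and $v^-$ have the same mass
$V(t)\ge\e(t)$, and $V'=-\min(p^+,p^-)$.

Choose $x_0>0$ such that $\br(x)\ge\alpha/(2x)$ for $x\ge x_0$. Along the
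characteristics, we get
\[
p^\pm(t)\ge\int_0^\infty\phi(x)\,v^\pm(t-x_0,x)\,dx,\qquad
\phi(x)=\br(x+x_0)\,e^{R(x,\bI)-R(x+x_0,\bI)} .
\]
The function $\phi$ has a positive lower bound on every bounded set, and
$\phi(x)=\alpha/x+O(x^{-2})$. So, for large $t$, we have
$\phi\ge\alpha/t-C_2/t^2>0$ on $[0,X+t]$. On $\{x>X+t\}$ we have $v^+=0$ and
$v^-=\bn$. Since $V$ is non-increasing, for large $t$
\[
V'(t)\le-\Big(\frac\alpha t-\frac{C_2}{t^2}\Big)\big(V(t-x_0)-\tau(t-x_0)\big)
\le-\Big(\frac\alpha t-\frac{C_2}{t^2}\Big)V(t)+C_3\,t^{-\alpha}.
\]
Thus the derivative of $t^\alpha e^{C_2/t}V(t)$ is bounded above, which gives
$V(t)\le Ct^{1-\alpha}$.
\end{proof}

\section{Conclusion and discussion}

Without delay, inhibition alone desynchronises the network. The activity always
converges, and the density converges in $L^1$ exactly when a steady state of mass
one exists. For bounded rates, the profile $\br$ alone decides whether the
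convergence is uniformly exponential.

Some quantitative questions remain. We do not claim that the exponents in
Theorem~\ref{th:B} are optimal. Condition \eqref{as:window} characterises an
estimate which is uniform over all initial data, and localised data may converge
exponentially under a weaker condition. For unbounded rates, we obtain a speed of
convergence only under the assumption of Theorem~\ref{th:refr}.

We have not addressed the results of \cite{PRS} on large delays. Our theorems
should not be expected to extend to delayed equations, even with a small delay.
Indeed, for bounded Lipschitz rates with a refractory period, it is shown in
\cite{CCT} that the steady state is linearly unstable for every positive delay as
soon as $|\int\partial_Ir(x,\bI)\,\bn(x)\,dx|>1$.

\section{Appendix}

\begin{theorem}[Well-posedness]
Assume \eqref{as:inhib} and \eqref{as:cont}. For every $0\le\nini\in L^1(0,\infty)$,
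Eq.~\eqref{eq:E} has a unique solution, and $n\in C([0,\infty);L^1(0,\infty))$.
\end{theorem}

\begin{proof}
Uniqueness follows from Prop.~\ref{prop:diss}(b),(d).

For existence, assume first that $r\le r_M$. For $n$ in the positive cone $L^1_+$,
the map $I\mapsto I-\int r(x,I)n\,dx$ is strictly increasing, and it is continuous
by \eqref{eq:L1cont}. It therefore has a unique zero $\mathcal I(n)\ge0$. The
computation \eqref{eq:lip} applies to any two elements of $L^1_+$. It shows that
\[
n\mapsto\big(\mathcal I(n),\ (r_M-r(\cdot,\mathcal I(n)))\,n\big)\in\R_+\times L^1_+
\]
is $2r_M$-Lipschitz for the sum of the two norms. Hence the Duhamel formula for
\[
\D n+r_Mn=\big(r_M-r(x,\mathcal I(n(t)))\big)n,\qquad n(t,0)=\mathcal I(n(t)),
\]
defines a contraction of $C([0,T];L^1_+)$ when $2r_MT<1$. Iterating in time gives
a global solution.

For a general rate and $\nini$ supported in $[0,X]$, we obtain a solution on
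$[0,T]$ by replacing $r$ with the bounded rate $r\one_{x\le X+T}$. Finally, for
general $\nini$, let $(n_k,I_k)$ be the solution with data $\nini\one_{x\le k}$.
By Prop.~\ref{prop:diss}(b),(d), $n_k$ converges in $L^1$, uniformly in time, and
$I_k$ converges in $L^1_{\loc}$ to some $I$. By \eqref{eq:L1cont},
$r(x,I_k(t))\to r(x,I(t))$ in $L^1_{\loc}([0,\infty)^2)$. We can thus pass to the
limit in \eqref{eq:char} and in the conservation of mass, so the limit is a
solution.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:conv}]
Let $k\le M$ be a probability density on $[0,1]$, and let $\xi\ne0$. For some
phase $\varphi$, its Fourier transform satisfies
$|\hat k(\xi)|=\int k(x)\cos(\xi x-\varphi)\,dx$. Set
$\beta=\min(|\xi|,1)/(10M)$. The points $x\in[0,1]$ where $\xi x-\varphi$ is
within $\beta$ of $2\pi\mathbb Z$ are covered by at most $|\xi|/(2\pi)+2$
intervals of length $2\beta/|\xi|$. Their total length is at most $1/(2M)$, so
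they carry at most half of the mass of $k$. Therefore
\[
|\hat k(\xi)|\le\frac{1+\cos\beta}2\le1-\frac{\beta^2}5\le e^{-\nu\min(\xi^2,1)},
\qquad\nu=\frac1{500M^2}.
\]
We also have $\int|\hat k|^2\le2\pi M$. For $N\ge2$, the function
$Q=k_0*\dots*k_{N-1}$ is continuous. By Fourier inversion, for $|h|\le1$,
\begin{align*}
|Q(t+h)-Q(t)|&\le\frac1{2\pi}\int_{|\xi|\le1}|\xi|e^{-\nu N\xi^2}d\xi
+\frac{e^{-\nu(N-2)}}\pi\int|\hat k_0\hat k_1|\,d\xi\\
&\le\frac1{2\pi\nu N}+2Me^{-\nu(N-2)} .
\end{align*}
We fix $N=N(M)$ such that this is at most $1/(8\sqrt N)$. The variance of $Q$ is at
most $N/4$. By Chebyshev's inequality, an interval of length $2\sqrt N$ carries
mass at least $3/4$, so $Q(b)\ge3/(8\sqrt N)$ for some $b$. Hence
$Q\ge c:=1/(4\sqrt N)$ on $[b-1,b+1]$. This interval lies in $[0,N]$, because $Q$
vanishes elsewhere.
\end{proof}

\end{document}
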